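\documentclass[envcountsame,a4paper,10pt]{llncs}
\usepackage[margin=3.2cm]{geometry}
\usepackage{times,amsmath,amssymb,enumerate}

\newcommand{\fo}{\mathsf{FO}}
\newcommand{\dep}[1]{\mathord{=}(#1)}
\newcommand{\adep}{\mathsf{dep}}
\newcommand{\aind}{\mathsf{ind}}
\newcommand{\ainc}{\mathsf{inc}}
\newcommand{\aexc}{\mathsf{exc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\sel}{\hookrightarrow}
\newcommand{\tri}{\mathrm{tri}}

\title{The classical decision problem for logics with team semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We solve the classical decision problem for quantifier prefixes in team
semantics. For every combination of dependence, independence, inclusion and
exclusion atoms, with and without equality, we determine the prefix classes
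for which satisfiability is decidable and those for which finite
satisfiability is decidable. In dependence logic the border runs through the
Ackermann class: satisfiability of $\exists^*\forall\exists^m$-sentences is
decidable iff $m\leq 3$, and finite satisfiability is decidable iff $m\leq 2$.
Without equality, satisfiability is decidable for the whole Ackermann class,
while finite satisfiability remains undecidable.
\end{abstract}

\section{Introduction}

The classical decision problem asks which quantifier prefixes make
satisfiability decidable. For relational first-order logic, the answer was
completed by Goldfarb \cite{goldfarb}; see \cite{bgg}. With equality, the
maximal decidable classes are the Bernays--Sch\"onfinkel--Ramsey class
$\exists^*\forall^*$ and the Ackermann class $\exists^*\forall\exists^*$.
Without equality, the latter grows to the G\"odel class
$\exists^*\forall\forall\exists^*$. The answer is the same for finite
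satisfiability.

This article treats the same question for \emph{team semantics} \cite{hodges},
where formulas are evaluated on sets of assignments. The principal logics of
this kind add to first-order logic atoms for \emph{dependence}
\cite{vaananen}, \emph{independence} \cite{gv}, or \emph{inclusion} and
\emph{exclusion} \cite{galliani}. Their expressive power under restrictions on
universal quantifiers was studied in \cite{dk,ghk,hannula}. Less is known about
decidability. Two-variable dependence logic was shown to have a decidable
satisfiability problem in \cite{kklv}. Kontinen, Kuusisto and Virtema
\cite{kkv}, whose work is the closest to ours, extended this to the other
atoms. They also showed that $\exists^*\forall^*$ is decidable for dependence
logic and that $\exists^3\forall$ is undecidable for inclusion logic. They
proposed classifying the decidable fragments of such logics and finding new
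ones.

We give the complete classification by prefixes. It is shown in
Table~\ref{table} and stated as Theorem~\ref{main}. The first two lines of the
table are the classical results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Atoms & Restriction & Maximal decidable classes\\
\hline
none & with equality & $\exists^*\forall^*$,\quad $\exists^*\forall\exists^*$\\
none & without equality & $\exists^*\forall^*$,\quad $\exists^*\forall\forall\exists^*$\\
\hline
$\adep$ & satisfiability, with equality & $\exists^*\forall^*$,\quad $\exists^*\forall\exists^3$\\
$\adep$ & satisfiability, without equality & $\exists^*\forall^*$,\quad $\exists^*\forall\exists^*$\\
$\adep$ & finite satisfiability & $\exists^*\forall^*$,\quad $\exists^*\forall\exists^2$\\
$\ainc$ & & $\exists\forall^*$,\quad $\forall\exists^*$\\
$\aind$, possibly with $\adep$ & & $\exists\forall^*$,\quad $\exists^*\forall$,\quad $\forall\exists$\\
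$\ainc$ with $\adep$, $\aind$ or both & & $\exists\forall^*$,\quad $\exists\exists$,\quad $\forall\exists$\\
\hline
\end{tabular}
\medskip
\caption{The decidable prefix classes. Unless restricted, a line covers both
satisfiability and finite satisfiability, with and without equality. Exclusion
atoms may be added on any line.}\label{table}
\end{table}

The main work concerns the Ackermann class of dependence logic. Its decidable
parts lack the finite model property, as
$\exists c\forall x\exists y\,(\dep{y,x}\wedge y\neq c)$ shows, and the border
has a geometric explanation. With the prefix $\forall\exists^3$, each element
can demand one triangle, whereas a triangulated plane has two triangles per
vertex. We turn this shortage into a proof that every satisfiable
$\exists^*\forall\exists^3$-sentence has a model of finite treewidth. A fourth
existential quantifier supplies the missing triangles, and in finite models the
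pigeonhole principle does so. Thus the prefix $\forall\exists^3$ has a
decidable satisfiability problem and an undecidable finite satisfiability
problem. No first-order prefix class behaves in this way.

\section{Preliminaries}

\subsection{Team semantics}

Vocabularies are relational, and a structure $\mA$ has a nonempty domain $A$.
Formulas are in negation normal form; other connectives between first-order
formulas are abbreviations. A \emph{team} is a set $X$ of assignments with a
common domain. We use lax semantics. A first-order literal holds in $X$ if every
$s\in X$ satisfies it. A conjunction holds if both conjuncts do. A disjunction
holds if $X$ is the union of two teams satisfying the respective disjuncts. The
formula $\forall x\,\psi$ holds if $\psi$ holds after each $s\in X$ is extended
by all values for $x$, and $\exists x\,\psi$ holds if $\psi$ holds after each
$s\in X$ is extended by a suitable nonempty set of values. Sentences are
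evaluated in the team $\{\emptyset\}$.

The four kinds of atoms, in which variables may be repeated, hold in $X$ under
the following conditions.
\begin{itemize}
\item $\dep{\bar u,v}$: any $s,s'\in X$ that agree on $\bar u$ agree on $v$.
\item $\bar u\,\bot_{\bar w}\,\bar v$: if $s,s'\in X$ agree on $\bar w$, then some
$s''\in X$ agrees with $s$ on $\bar u\bar w$ and with $s'$ on $\bar v$.
\item $\bar u\subseteq\bar v$: every value of $\bar u$ in $X$ is a value of $\bar v$ in $X$.
\item $\bar u\mid\bar v$: no value of $\bar u$ in $X$ is a value of $\bar v$ in $X$.
\end{itemize}
For $\cA\subseteq\{\adep,\aind,\ainc,\aexc\}$, the logic $\fo(\cA)$ has the
atoms of the kinds in $\cA$. Truth depends only on the free variables, and a
first-order formula holds in a team iff it holds for each member. Dependence
logic $\fo(\adep)$ is \emph{downwards closed}: truth passes to subteams. See
\cite{vaananen,galliani}.

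For a quantifier-free first-order formula $\gamma$ we write $\gamma\sel\psi$ for
$\neg\gamma\vee(\gamma\wedge\psi)$, as in \cite{upwards}. This formula holds in
$X$ iff $\psi$ holds in the subteam of assignments that satisfy $\gamma$.

\subsection{Prefix classes}

A \emph{prefix} is a word over $\{\exists,\forall\}$. For a set $\Pi$ of
prefixes, $\Pi[\cA]$ is the set of prenex $\fo(\cA)$-sentences with a prefix in
$\Pi$ and distinct quantified variables. The decision problems for $\Pi[\cA]$
take such a sentence as input. A \emph{subword} is a subsequence, and
expressions such as $\exists^*\forall\exists^3$ include all subwords of the
words they describe. Since dummy quantifiers can be inserted, undecidability
passes from a prefix to every prefix that has it as a subword.

We use the first two lines of Table~\ref{table} as known \cite{bgg}. In
particular, satisfiability and finite satisfiability are undecidable for
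first-order $\forall\exists\forall$-sentences without equality and for
$\forall\forall\exists$-sentences with equality.

\begin{lemma}\label{simple}
The following can be done effectively, without changing the prefix of a
sentence or the domains on which it is satisfiable.
\begin{enumerate}
\item Exclusion atoms can be eliminated, and dependence atoms can be replaced
by independence atoms. Neither step introduces equality.
\item If the prefix has at least two universal quantifiers, equality can be
eliminated at the cost of one dependence, independence or inclusion atom.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each occurrence of $\bar u\mid\bar v$ by
$R(\bar u)\wedge\neg R(\bar v)$ with its own new symbol $R$. The atom
$\dep{\bar u,v}$ is equivalent to $v\,\bot_{\bar u}\,v$.

For the second claim, let $x,y$ be universally quantified, so that $(x,y)$
takes all values in $A^2$. Replace equality by a new symbol $E$, and add the
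conjuncts $E(x,x)$ and $E(x,y)\sel\alpha$, where $\alpha$ is $\dep{x,y}$, or
$y\,\bot_x\,y$, or $(x,y)\subseteq(x,x)$. The conjuncts hold iff $E$ is the
identity relation.\qed
\end{proof}

\subsection{Row systems}\label{rows}

Fix a dependence logic sentence
$\varphi=\exists\bar c\,\forall x\,\exists y_1\dots\exists y_m\,\theta$ with
$\theta$ quantifier-free. By downwards closure, it suffices to evaluate
$\theta$ in teams where $\bar c$ is constant and each value of $x$ occurs in
exactly one assignment. In subteams of such teams, $\dep{\bar u,v}$ is
automatically true if $x$ occurs in $\bar u$ or $v$ occurs in $\bar u\bar c$.
Moreover, the variables $\bar c$ can be deleted from $\bar u$. So we assume
that in every atom $\dep{\bar u,v}$ of $\theta$, the tuple $\bar u$ consists of
variables $y_j$, and $v$ is either $x$ or a variable $y_j$ outside $\bar u$.

Different occurrences of a dependence atom count as different atoms. For a set
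$\lambda$ of these atoms, let $\theta_\lambda$ be the first-order formula
obtained by making the atoms in $\lambda$ true and the other dependence atoms
false.

\begin{definition}
A \emph{row system} for $\varphi$ consists of a structure $\mA$, values for
$\bar c$ called the \emph{constants}, and a \emph{row} for each $a\in A$. The
row of $a$ is a set $\lambda$ of dependence atoms together with an assignment
that satisfies $\theta_\lambda$, maps $x$ to $a$, and maps $\bar c$ to the
constants. We say that the row \emph{uses} the atoms in $\lambda$. Each atom
must hold in the team of the rows that use it.
\end{definition}

We have $\mA\models\varphi$ iff $\mA$ carries a row system. Indeed, the truth
of $\theta$ is witnessed by a subteam for each subformula, and we let a row use
the atoms whose subteams contain it. Conversely, in a row system, induction and
downwards closure show that each subformula $\eta$ holds in the team of rows
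that satisfy their own $\eta_\lambda$. We record the rows by one relation symbol
for each $\lambda$. Row systems are then the models of a first-order sentence
$\varphi^\sharp$ computable from $\varphi$.

We call $a$ the \emph{owner} of its row. The \emph{support} $S(a)$ is the set of
values of $y_1,\dots,y_m$ in this row. The \emph{elements} of the row are its
owner, the members of its support, and the constants. If a row uses
$\dep{\bar u,v}$, then the values of $\bar u$ are its \emph{sources} for this
atom, and the value of $v$ is its \emph{target}. Sources always lie in the
support. The \emph{type} of a row consists of $\lambda$ and the atomic type of
its assignment. Atomic types refer to equality and the relation symbols of
$\varphi$. A \emph{fact} is an expression $R(\bar a)$, where $R$ is such a
symbol.

We shall build row systems by giving every element of a set one row. Each row
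prescribes truth values for the facts over its elements, so that its formula
$\theta_\lambda$ is true. Two rows are \emph{compatible} if
\begin{enumerate}[(C1)]
\item they agree on all facts over their common elements, and
\item whenever they use the same atom with the same tuple of sources, they have
the same target.
\end{enumerate}
Pairwise compatible rows form a row system once all remaining facts are
declared false.

\section{The satisfiability problem of $\exists^*\forall\exists^3[\adep]$ is decidable}\label{sec:sat}

In this section we show that for $m=3$, a satisfiable $\varphi$ has a row
system of finite treewidth. Here a \emph{tree decomposition} is a tree of sets,
called bags, such that the elements of each row lie in one bag and the bags
containing any given element form a connected subtree. Finite treewidth means
that the bags can be chosen of bounded finite size.

We name rows by their owners. An element $b$ is \emph{anchored} if $b\in S(b)$.
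Rows $b,b'$ are \emph{adjacent} if $|S(b)\cap S(b')|\geq 2$. They are
\emph{adjacent at $v$} if, in addition, $v\in S(b)\cap S(b')$. The next lemma is
the only place where $m=3$ is used.

\begin{lemma}\label{count}
Let $m=3$, and let $I\subseteq P$ be sets of elements of a row system, with $I$
finite. Suppose that every $b\in P\setminus I$ is anchored and is connected to
$I$ by a chain of adjacent rows in $P$. Let $V=\bigcup_{b\in P}S(b)$. Then
$V\setminus P$ is finite, and the family of rows $P$ has finite treewidth.
\end{lemma}
\begin{proof}
Arrange $P$ as a forest with the set of roots $I$, so that every other node is
adjacent to its parent. Say that $b$ \emph{introduces} $v$ if $v\in S(b)$ and
either $b$ is a root or $v$ is not in the support of its parent. A root
introduces at most three elements, and any other node at most one.

Consider a finite subforest that contains $I$, is closed under parents, and has
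$n$ further nodes. It has at most $3|I|+n$ introductions. Its $n$ further nodes
are anchored, so they are $n$ distinct elements introduced in the subforest.
As the subforest was arbitrary, at most $3|I|$ elements of $V$ lie outside $P$,
and at most $3|I|$ elements are introduced more than once. Add the latter
elements, the set $I$ and the constants to every bag $S(b)$, and join the
trees. This gives a tree decomposition with bounded bags.\qed
\end{proof}

The \emph{fan} $F(v)$ is the least set that contains $v$ and every anchored row
that is adjacent at $v$ to one of its members. If $v$ is not anchored, then
$F(v)=\{v\}$. Consequently,
\begin{equation}\label{fan}
\text{if $v\in S(b)$ for some $b\in F(v)$, then every $b\in F(v)$ is anchored and has $v\in S(b)$.}
\end{equation}

\begin{lemma}\label{treewidth}
If $m=3$ and $\varphi$ is satisfiable, then $\varphi$ has a row system of finite
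treewidth.
\end{lemma}
\begin{proof}
Let $Z$ be a countable row system and $M$ an $\aleph_1$-saturated elementary
extension of $Z$. Call the elements of $Z$ \emph{standard}. An element definable
from standard elements is standard. Hence:
\begin{enumerate}[(Z1)]
\item A row with a nonstandard element has a nonstandard owner.
\item If all sources of a row for some atom are standard, then so is the target.
\end{enumerate}
We cut finitely many pieces out of $M$ and then glue copies of them along a
tree.

\medskip\noindent\emph{Choosing the pieces.}
For nonstandard $a$, let $P_a$ be the least set that contains $a$ and every
nonstandard anchored row adjacent to one of its members. By (Z1),
$F(a)\subseteq P_a$. Let $L_a$ be the set of standard elements of the rows in
$P_a$. It is finite by Lemma~\ref{count}.

The \emph{description} of a row $b$ over $(v,L_a)$ consists of the set of atoms
it uses and the atomic type, with parameters $L_a$, of $v$ followed by the
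values of the row. There are finitely many descriptions. Say that $a$
\emph{serves} $v\in M$ if for every $b'\in F(a)$ there is $b''\in F(v)$ whose
description over $(v,L_a)$ equals that of $b'$ over $(a,L_a)$.

For some $\ell$, all descriptions that occur in $F(a)$ occur within $\ell$ steps
of $a$ in the generation of the fan. Let $\psi_a(v)$ say that each of them
occurs within $\ell$ steps of $v$ in $F(v)$. This is a first-order formula with
parameters in $Z$. It holds of $a$, and it implies that $a$ serves $v$. Thus the
set
\[
\{v\neq z\mid z\in Z\}\cup\{\neg\psi_a(v)\mid a\in M\setminus Z\}
\]
is not realized in $M$. By saturation, some finite subset is not realized. So
there are a finite set $J$ of nonstandard elements and a finite set
$K\subseteq Z$ such that every element of $M\setminus K$ is served by some
$a\in J$. Enlarge $K$ to contain the constants and the sets $L_a$ for $a\in J$.

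The \emph{root piece} is the least set of rows that contains those owned by
elements of $K$ and every anchored row adjacent to one of its members. For
$a\in J$, the \emph{piece of $a$} consists of the rows in $P_a$, except that in
the rows of $F(a)$ we replace $a$ everywhere by a new element $*$. Every row of
a piece has an \emph{original} in $M$, whose type it keeps. By
Lemma~\ref{count}, all pieces have finite treewidth; the element $*$ can be put
in every bag. An \emph{exit} of a piece is an element outside $K$ that occurs in
the piece but owns none of its rows. So $*$ is not an exit, while $a$ is an exit
of its piece if it still occurs there.

\medskip\noindent\emph{Claim 1. The rows of a piece are pairwise compatible.}

Condition (C1) is inherited from the originals. Condition (C2) could fail only
in the piece of $a$, for originals $b\in F(a)$ and $b'\notin F(a)$ with the
common target $a$. Since $b\neq b'$, the target variable is not $x$, and so
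$a\in S(b)\cap S(b')$. By (Z2) there is at least one source. It differs from
$a$, because the sources agree after the replacement. Hence $b$ and $b'$ are
adjacent at $a$. But $b'\in P_a\setminus\{a\}$ is anchored, so $b'\in F(a)$, a
contradiction.

\medskip\noindent\emph{Claim 2. Suppose an exit $v$ of a piece occurs in a row of
the piece with original $b$. Then $b$ is not adjacent at $v$ to any row of
$F(v)$.}

Suppose it is. By \eqref{fan}, $F(v)$ is then a connected family of anchored
rows that all contain $v$. In the case of the root piece, the whole family
belongs to the piece. So $v$ owns a row there and is not an exit. In the case of
the piece of $a$, the element $v$ is nonstandard, and (Z1) gives
$F(v)\subseteq P_a$. Since $v$ is an exit, this forces $v=a$. As $a$ was not
replaced in $b$, we have $b\notin F(a)$. But then $b$ is anchored and adjacent
at $a$ to a row of $F(a)$, a contradiction.

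\medskip\noindent\emph{Gluing.}
Start with the root piece. Whenever $\hat v$ is a copy of an exit $v$, choose
$a\in J$ that serves $v$, and attach a new copy of the piece of $a$. In this
copy, $*$ is identified with $\hat v$, the elements of $K$ are kept, and all
other elements are new. Let $N$ be the result after $\omega$ rounds. Every
element of $N$ owns exactly one row. Outside $K$, two copies meet only if one is
attached to the other, and then only in the point of attachment. Add $K$ to all
bags and connect the decompositions of the copies at these points. As $J$ is
finite, this shows that $N$ has finite treewidth.

It remains to check that rows $s,s'$ of different copies are compatible. Let
$b,b'$ be their originals. A fact over $K$ gets from both rows its value in $M$.
Suppose that the rows use an atom with the same sources, all in $K$. Then $b$
and $b'$ have the same target, which is standard by (Z2). One of the two pieces
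is not the root piece, so this target lies in $K$. It is therefore the target of
both $s$ and $s'$.

Otherwise, the fact or the tuple of sources in question contains an element
outside $K$. We may then assume that it is a copy $\hat v$ of an exit $v$ of the
piece containing $s$, and that $s'$ lies in the piece of $a$ attached at
$\hat v$. The common elements of $s$ and $s'$ lie in $L_a\cup\{\hat v\}$, and
$b'\in F(a)$. Choose $b''\in F(v)$ as in the definition of serving. Since $b$
and $b''$ agree on facts, (C1) holds for $s$ and $s'$.

For (C2), the rows $b$ and $b''$ use the atom with the same sources, one of
which is $v$. So they have the same target $w$. If $w\in L_a\cup\{v\}$, then $s$
and $s'$ have the same target. Suppose that $w\notin L_a\cup\{v\}$. We have
$w\in S(b)\cap S(b'')$. This is clear if the target variable is some $y_j$; if
it is $x$, then $b=b''=w$, and this element is anchored by \eqref{fan}. Thus $b$
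and $b''$ are adjacent at $v$, contrary to Claim~2.\qed
\end{proof}

\begin{lemma}\label{noeq}
If $\varphi$ is satisfiable and does not contain equality, then it has a row
system of finite treewidth, whatever the value of $m$.
\end{lemma}
\begin{proof}
We simplify the previous construction. For nonstandard $a$, let $L_a$ be the set
of standard elements of the row of $a$. Let $a$ serve $v$ if $a$ and $v$ have
the same atomic type over $L_a$. Saturation gives $J$ and $K$ as before.

The root piece consists of the rows owned by elements of $K$. The piece of $a$
consists of the row of $a$ alone, in which only the value of $x$ is changed to
$*$. Facts are evaluated by reading $*$ as $a$. The row still satisfies
$\theta_\lambda$, because this formula has no equality. Gluing at exits gives a
family of rows of finite treewidth.

Rows within a piece are compatible. For rows in different copies, facts and
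sources within $K$ are handled as before. Any other common fact is over
$L_a\cup\{\hat v\}$ for a point of attachment $\hat v$, and the rows agree on it
because $a$ serves $v$. There are no other common tuples of sources, since
$\hat v$ is not in the support of the row attached to it.\qed
\end{proof}

\begin{theorem}\label{satdec}
Satisfiability is decidable for $\exists^*\forall\exists^3[\adep]$, and for
$\exists^*\forall\exists^*[\adep]$ without equality.
\end{theorem}
\begin{proof}
We use a standard argument, cf.\ \cite{flor}. Given a first-order sentence and a
number $k$, it is decidable whether the sentence has a countable model of
treewidth at most $k$ \cite{courcelle}. By Lemmas~\ref{treewidth} and~\ref{noeq}
and the L\"owenheim--Skolem theorem, $\varphi$ is satisfiable iff
$\varphi^\sharp$ has such a model for some $k$. So the satisfiable sentences of
the two classes are recursively enumerable. The unsatisfiable ones are
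recursively enumerable by the completeness theorem, applied to
$\varphi^\sharp$.\qed
\end{proof}

\section{The finite satisfiability problem of $\exists^*\forall\exists^2[\adep]$ is decidable}

Let now $m=2$. As in Pratt-Hartmann's treatment of two-variable logic with
counting \cite{pratt}, we count local configurations by linear equations. We
then assemble a model from a solution, removing short cycles by exchanges in the
manner of Erd\H{o}s and Sachs \cite{es}. To avoid estimating which counts are
small, we take the counts from a possibly nonstandard model of Peano arithmetic
$\mathrm{PA}$. Let $\chi_\varphi$ be the usual arithmetical sentence saying that
$\varphi^\sharp$ has a finite model.

\begin{lemma}\label{pa}
If $m=2$ and $\chi_\varphi$ is true in some model $\cN$ of $\mathrm{PA}$, then
$\varphi$ has a finite model.
\end{lemma}
\begin{proof}
Let $M$ be the structure coded by a witness of $\chi_\varphi$. Seen from outside
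$\cN$, it is a row system, possibly infinite. The words finite and infinite
always have their outside meaning. Since $m=2$, we have:
\begin{equation}\label{star}
\text{rows that use an atom with the same nonempty tuple of sources have the same support.}
\end{equation}
Indeed, if the target variable is $x$, the rows coincide. Otherwise the support
consists of the source and the target.

\medskip\noindent\emph{The kernel.}
Call the value of $(y_1,y_2)$ the \emph{pair} of a row, and let $E_\tau$ be the
set of pairs of rows of type $\tau$. There is a finite set $K\subseteq M$ with
the following properties.
\begin{enumerate}[(K1)]
\item $K$ contains the constants and the targets of atoms without sources.
\item For each element outside $K$, infinitely many elements have the same
atomic type over the constants.
\item If $(u_1,u_2)\in E_\tau\setminus K^2$, then there are infinitely many
$(u_1',u_2')\in E_\tau$ such that $u_j'=u_j$ whenever $u_j'\in K$.
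\end{enumerate}
First choose a finite set $K_0$ that satisfies (K1) and (K2) and that, for each
$\tau$, meets all pairs in $E_\tau$ if some finite set does. Then, for all
$\tau$, $j$ and $k\in K_0$ such that only finitely many pairs in $E_\tau$ have
the $j$th entry $k$, add the entries of these pairs. This gives $K$. To check
(K3), suppose first that no finite set meets all pairs in $E_\tau$. Then
infinitely many pairs avoid $K$. Otherwise some $u_j$ is in $K_0$. Infinitely
many pairs then have the $j$th entry $u_j$, and almost all of them have the other
entry outside $K$.

\medskip\noindent\emph{Cells.}
A row is \emph{light} if its owner lies neither in $K$ nor in its support, and
it uses no atom with the target variable $x$. Other rows are \emph{heavy}. Let
$S$ be the support of some row. The \emph{cell} of $S$ consists of $S$, the heavy
rows with support $S$, and a set of \emph{ports}. A port records the type and
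the pair of a light row with support $S$. All rows with support $S$ are said to
lie \emph{on} the cell. The \emph{members} of the cell are the elements of $S$
and the owners of its heavy rows. Their number is bounded, because such an owner
either lies in $K\cup S$ or is determined by an atom and a tuple from $S$.

Two cells have the same \emph{cell type} if some bijection between their members
preserves the support, the heavy rows with their types, the ports, and the
atomic type over $K$ of each single member. In particular, it fixes the members
in $K$. There are finitely many cell types $e$. Number the members outside $K$
of each cell in accordance with such bijections, definably in $\cN$. We can then
say that a member \emph{occupies} a \emph{position} $(e,i)$.

A position with occupant $v$ is \emph{bound} if $v$ owns a heavy row of the
cell, or $S\setminus K=\{v\}$, or some row on the cell uses an atom with the set
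of sources $\{v\}$. Other positions are \emph{free}. An element occupies a given
bound position in at most one cell. This is clear in the first two cases, and
follows from \eqref{star} in the third.

The \emph{star type} of $v\in M\setminus K$ records its atomic type over $K$ and
the bound positions that it occupies. If the row of $v$ is light, it also
records the type of this row and those entries of its pair that lie in $K$, with
their places. There are finitely many star types $\sigma$.

Call a realized cell type or star type \emph{rare} if it has finitely many
realizations, and \emph{frequent} otherwise. A cell of frequent type has the
following properties.
\begin{enumerate}[(F1)]
\item No row on it is owned by an element of $K$.
\item No row on it uses an atom with a nonempty tuple of sources inside $K$.
\item If it has a free position, its rows contain no elements of $K$ other than
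constants.
\end{enumerate}
If (F1) or (F2) failed, there would be only one cell of this type; for (F2), use
\eqref{star}. For (F3), the occupant $v$ of a free position lies in $S$ and
$S\setminus K\neq\{v\}$. So $S\cap K=\emptyset$, and (F1) covers the owners.

\medskip\noindent\emph{Counting.}
Let $n_e,n_\sigma\in\cN$ be the numbers of realizations, as counted in $\cN$.
They satisfy
\begin{equation}\label{system}
n_e=\sum_{\sigma\text{ contains }(e,i)}n_\sigma
\qquad\text{for every bound position }(e,i).
\end{equation}
The structures $\cN$ and $\mathbb N$ satisfy the same sentences of Presburger
arithmetic. So \eqref{system} has solutions in $\mathbb N$ that keep the values
of the rare types and give arbitrarily large values to all frequent types. Take
such a solution $n^0$, and a second one $n^1$ that is larger at every frequent
type. Then $n^t=n^0+t(n^1-n^0)$ is a solution for every $t\in\mathbb N$, and its
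values at the frequent types are $\Theta(t)$.

\medskip\noindent\emph{The finite system.}
Let $t$ be large. The new domain consists of $K$ and, for each $\sigma$, of
$n^t_\sigma$ elements with the \emph{label} $\sigma$. Among them we include the
finitely many members outside $K$ of cells of rare type, labelled by their star
types. We keep these cells with their heavy rows, and call them \emph{old}.

For each frequent $e$, create $n^t_e$ \emph{new} cells of type $e$ with their
heavy rows. Fill each bound position $(e,i)$ of these cells bijectively with the
elements whose label contains $(e,i)$, as \eqref{system} allows. For each free
position, use (K2) to choose a frequent star type with the required atomic type
over the constants. Fill the position as evenly as possible with the elements
carrying that label. In both old and new cells, an element now occupies exactly
the bound positions in its label, each of them once.

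Next, let $\sigma$ record a light row of type $\tau$. If its pair lies in $K^2$,
give each element labelled $\sigma$ a row with this type and pair. We call these
rows \emph{loose} and place them on no cell. Otherwise, (K3) gives a frequent
cell type with a port of type $\tau$, all of whose entries in $K$ are recorded by
$\sigma$ in the same places. (Almost all rows of type $\tau$ have an owner
outside $K$ and are thus light.) \emph{Attach} the elements labelled $\sigma$ as
evenly as possible to the new cells of this type, and give each of them the row
described by the port.

Every element now owns exactly one row. For $K$ this follows from (F1). For the
other elements, it holds because a star type records either a light row or
exactly one position whose occupant owns a heavy row.

\medskip\noindent\emph{Removing short cycles.}
Form a bipartite multigraph on the cells and the elements outside $K$, with an
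edge for each filled position and each attachment. Its degrees are bounded
independently of $t$. Call a cycle \emph{bad} if it has length $2$ or $4$ and
contains a position edge of a new cell.

Suppose that such an edge $(C,v)$ lies on a bad cycle. There are $\Theta(t)$
edges for the same position, so one of them, $(C',v')$, is at distance more than
$10$ from it. Exchange $v$ and $v'$ in these two positions. This preserves the
degrees and the requirements on labels, and destroys the cycle. By the choice of
distance, no cycle of length at most $4$ contains exactly one of the two new
edges. A cycle of length $4$ through both needs an edge parallel to the removed
edge $(C,v)$, and in that case a bad cycle of length $2$ has been destroyed. Thus
the numbers of bad cycles of lengths $2$ and $4$ decrease lexicographically.
After finitely many exchanges no bad cycle remains.

\medskip\noindent\emph{Compatibility.}
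As there are no bad cycles of length $2$, the members of a new cell and the
elements attached to it are pairwise distinct. So every row has the equalities
required by its type, and we let the type prescribe its facts. Every row has a
\emph{counterpart} in $M$ with the same type and the same entries in $K$.

Rows on old cells are rows of $M$, and hence pairwise compatible. Two rows on
the same new cell share only the support and the constants. They inherit
compatibility from a cell of $M$ of the same type; for (C2), note that only
heavy rows use atoms with the target variable $x$.

Suppose that rows on different cells share two elements outside $K$. This gives
a cycle of length $4$. In each row, at least one of the two elements is in the
support, so the cycle has a position edge at each cell. As it is not bad, both
cells are old. A loose row has only one element outside $K$. It therefore
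remains to consider facts and tuples of sources with at most one element outside
$K$.

For (C1), a fact over $K$ always gets its value in $M$. We claim that a fact
with exactly one element $v$ outside $K$ always gets the value recorded in the
label of $v$. This is clear for loose rows, for old cells and for bound
positions. For a free position of a new cell, it follows from (F3). If $v$ is
attached to the cell, it follows from the choice of the port.

For (C2), let two rows use an atom with the same tuple of sources, whose set of
entries is $U$. If $U=\emptyset$, the counterparts have the same target, which is
in $K$ by (K1). If $\emptyset\neq U\subseteq K$, then by (F2) neither row is on a
new cell. Either both are on old cells, or one is loose and so has its target in
$K$. In the latter case, the counterparts again show that the targets agree.

Finally, let $U\setminus K=\{v\}$. Both rows lie on cells. Either $U=\{v\}$ or
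$U$ is the support, so $v$ occupies a bound position in each of the cells. An
element of $M$ whose star type is the label of $v$ occupies both positions, in
cells whose rows use the atom with the same sources. By \eqref{star} these cells
of $M$ coincide, and hence so do the two positions. Since $v$ occupies this
position only once, our two rows lie on the same cell. That case has been dealt
with.\qed
\end{proof}

\begin{theorem}\label{findec}
Finite satisfiability is decidable for $\exists^*\forall\exists^2[\adep]$.
\end{theorem}
\begin{proof}
Search in parallel for a finite model of $\varphi$ and for a proof of
$\neg\chi_\varphi$ in $\mathrm{PA}$. By soundness, at most one search succeeds.
If there is no such proof, then $\chi_\varphi$ holds in some model of
$\mathrm{PA}$, and the first search succeeds by Lemma~\ref{pa}.\qed
\end{proof}

\section{Undecidability via triangle systems}

Given a finite set $T$ of Wang tiles, it is undecidable whether $T$ tiles the
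plane \cite{berger}, and also whether $T$ tiles the plane periodically, that is,
tiles some torus \cite{gk}. In this section we restate these problems in terms of
sets of triples.

\begin{lemma}\label{commute}
Let $h,v$ be commuting maps on a nonempty set $G$ whose elements carry tiles from
$T$. Suppose that the tiles of $a$ and $h(a)$ always match horizontally, and
those of $a$ and $v(a)$ vertically. Then $T$ tiles the plane, and does so
periodically if $G$ is finite.
\end{lemma}
\begin{proof}
Give $(i,j)\in\mathbb N^2$ the tile of $h^iv^j(a)$. By compactness, $T$ tiles
the plane. If $G$ is finite, choose $p\geq 1$ with $h^p$ and $v^p$ idempotent,
and start from $h^pv^p(a)$. The tiling then has period $p$ in both
directions.\qed
\end{proof}

Below, the indices $i,p$ range over $\mathbb Z_3$, and $\pi$ ranges over the six
permutations of $\mathbb Z_3$. The \emph{apex} of $\pi$ is the index $i$ with
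$\pi(i+2)=2$. Each $i$ is the apex of two permutations $\pi_i$ and $\pi_i'$,
where $\pi_i(i)=0$ and $\pi_i'(i)=1$.

\begin{definition}
A \emph{triangle system} for $T$ consists of nonempty sets $G_0,G_1,G_2$, whose
elements carry tiles from $T$, and sets
$\Delta_\pi\subseteq G_0\times G_1\times G_2$, such that the following hold.
\begin{enumerate}[(T1)]
\item Each relation
$R_{i,p}=\{(a_i,a_{i+1})\mid(a_0,a_1,a_2)\in\Delta_\pi\text{ for some }\pi\text{ with }\pi(i)=p\}$
is a partial injective function.
\item The pairs in $R_{i,0}$ match horizontally, and those in $R_{i,1}$ vertically.
\item If $i$ is the apex of $\pi$, then the $i$th projection of $\Delta_\pi$ is $G_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{triangles}
$T$ has a triangle system iff it tiles the plane. It has a finite triangle
system iff it tiles the plane periodically.
\end{lemma}
\begin{proof}
Given a triangle system, let $G$ be the disjoint union of the $G_i$. On $G_i$,
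let $h=R_{i,0}$ and $v=R_{i,1}$. These maps are total by (T3). For $a\in G_i$, the
triples of $\Delta_{\pi_i}$ and $\Delta_{\pi_i'}$ with the $i$th entry $a$ show
that $R_{i+2,2}$ maps both $vh(a)$ and $hv(a)$ to $a$. So $vh(a)=hv(a)$, and
Lemma~\ref{commute} applies.

Conversely, let $T$ tile $\Lambda$, where $\Lambda$ is $\mathbb Z^2$ or a torus
$\mathbb Z_{3n}^2$. Let $G_i$ be the set of points whose coordinate sum is $i$
modulo $3$. Put $e_0=(1,0)$, $e_1=(0,1)$ and $e_2=(-1,-1)$. Let $\Delta_\pi$ be
the set of \emph{$\pi$-triangles}, that is, of triples in
$G_0\times G_1\times G_2$ with $a_{i+1}=a_i+e_{\pi(i)}$ for all $i$. Every point
lies in exactly one $\pi$-triangle for each $\pi$, and (T1)--(T3) hold.\qed
\end{proof}

Take a unary symbol for each tile. Let the quantifier-free formula $\mu_p(x,y)$
say that $x$ and $y$ each carry exactly one tile, and that these tiles match
horizontally if $p=0$ and vertically if $p=1$. For quantifier-free first-order
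formulas $\delta_\pi$, define
\[
\tri(\delta):=\bigwedge_{i,p}\Big(\big(\textstyle\bigvee_{\pi(i)=p}\delta_\pi\big)\sel
\big(\dep{z_i,z_{i+1}}\wedge\dep{z_{i+1},z_i}\wedge\mu_p(z_i,z_{i+1})\big)\Big).
\]
Given a team, let $\Delta_\pi$ be the set of values of $(z_0,z_1,z_2)$ in the
assignments that satisfy $\delta_\pi$. Then $\tri(\delta)$ expresses (T1) and
(T2). The task in each reduction is to enforce (T3).

\section{The undecidable prefixes}

\subsection{Dependence logic}

The first reduction below rests on the fact that a cycle of injections between
finite sets consists of bijections. This fact also governs finite implication of
functional and unary inclusion dependencies \cite{ckv}. A relative of the second
reduction, for existential rules with functional dependencies, is found in
\cite{ab}.

\begin{theorem}\label{depund}
Finite satisfiability is undecidable for $\forall\exists^3[\adep]$ without
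equality. Satisfiability is undecidable for $\forall\exists^4[\adep]$. Both
statements hold for vocabularies of unary symbols.
\end{theorem}
\begin{proof}
By downwards closure, we consider teams with one assignment for each value of
$x$.

For the first claim, take the prefix $\forall x\exists z_0\exists z_1\exists z_2$
and unary symbols $G_i$ and $H_\pi$. The matrix says that $x$ satisfies exactly
one of these nine symbols. It also has the conjunct $\tri(\delta)$ with
$\delta_\pi:=H_\pi(x)$, and for all $i$ and $\pi\in\{\pi_i,\pi_i'\}$ the conjuncts
\begin{align*}
H_\pi(x)&\sel\big(G_0(z_0)\wedge G_1(z_1)\wedge G_2(z_2)\wedge\dep{z_i,x}\big),\\
G_i(x)&\sel\big(H_{\pi_i}(z_0)\wedge H_{\pi_i'}(z_1)\wedge\dep{z_0,x}\wedge\dep{z_1,x}\big).
\end{align*}
In any model some $H_\pi$ is nonempty, and so all $G_i$ are nonempty. Let $\pi$
have the apex $i$. The first line makes $x\mapsto z_i$ an injection from $H_\pi$
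to $G_i$, and the second gives $|G_i|\leq|H_\pi|$. In a finite model the
injection is therefore onto, which is (T3). Conversely, a tiled torus $\Lambda$
gives a model whose elements are the points and the triangles. A triangle chooses
its vertices, and a point of $G_i$ chooses its $\pi_i$-triangle and its
$\pi_i'$-triangle. So the sentence has a finite model iff $T$ tiles the plane
periodically.

For the second claim, take the prefix
$\forall x\exists z_0\exists z_1\exists z_2\exists w$ and unary symbols $G_i$ and
$H_i$. The matrix says that $x$ satisfies exactly one of these six symbols. It
also has the conjunct $\tri(\delta)$ with $\delta_{\pi_i}:=G_i(x)$ and
$\delta_{\pi_i'}:=H_i(x)$, and for all $i$ the conjuncts
\begin{gather*}
G_i(z_i),\qquad G_i(x)\to(z_i=x\wedge H_i(w)),\qquad H_i(x)\to w=x,\\
(G_i(x)\vee H_i(x))\sel\dep{w,z_i}.
\end{gather*}
Let $a\in G_i$ in a model. The assignment with $x=a$ gives a triple of
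$\Delta_{\pi_i}$ with the $i$th entry $a$, and maps $w$ to some $b\in H_i$. The
assignment with $x=b$ also has $w=b$, and hence $z_i=a$. It gives the required
triple of $\Delta_{\pi_i'}$. So (T3) holds.

Conversely, add to a tiled plane a copy $a'\in H_i$ of each point $a\in G_i$. Let
$a$ choose its $\pi_i$-triangle, let $a'$ choose the $\pi_i'$-triangle of $a$,
and let both choose $w=a'$. So the sentence is satisfiable iff $T$ tiles the
plane.\qed
\end{proof}

\subsection{Independence and inclusion logic}

Call a class \emph{fully undecidable} if both satisfiability and finite
satisfiability are undecidable for its sentences without equality.

\begin{theorem}\label{indund}
The classes $\forall\exists\exists[\aind]$, $\exists\forall\exists[\aind]$ and
$\exists\exists\forall\forall[\aind]$ are fully undecidable.
\end{theorem}
\begin{proof}
By Lemma~\ref{simple} we may use dependence atoms. We give one matrix for the two
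prefixes $\forall z_0\exists z_1\exists z_2$ and
$\exists z_1\forall z_0\exists z_2$. Take unary symbols $P_0,P_1,P_2,B_1,B_2$ and
binary symbols $E_0,E_1,E_2$, and put
\begin{align*}
\varepsilon_{i,p}&:=P_i(z_i)\wedge P_{i+1}(z_{i+1})\wedge E_p(z_i,z_{i+1}),&
\delta_\pi&:=\textstyle\bigwedge_i\varepsilon_{i,\pi(i)},\\
\beta&:=\neg B_2(z_0)\wedge\textstyle\bigwedge_{i,p}\neg\varepsilon_{i,p},&
\iota&:=\textstyle\bigwedge_i z_i\,\bot\,z_{i+1}.
\end{align*}
Assignments that satisfy $\beta$ are called \emph{blank}. The matrix is the
conjunction of $\tri(\delta)$ and the following formulas.
\begin{enumerate}[(M1)]
\item $B_1(z_1)\wedge\neg B_2(z_1)\wedge B_2(z_2)$ and
$(B_1(z_0)\vee B_2(z_0))\to\neg P_0(z_0)$.
\item $B_2(z_0)\vee\beta\vee\bigvee_\pi\delta_\pi$, and
$\neg(\varepsilon_{i,p}\wedge\varepsilon_{i,q})$ for all $i$ and $p\neq q$.
\item $B_1(z_0)\to(P_1(z_1)\leftrightarrow\neg P_2(z_2))$.
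\item $\big(B_2(z_0)\wedge(P_1(z_1)\vee P_2(z_2))\big)\to\varepsilon_{1,0}$.
\item $\iota$, and $(\beta\vee\bigvee_{\pi\text{ even}}\delta_\pi)\sel\iota$, and
$(\beta\vee\bigvee_{\pi\text{ odd}}\delta_\pi)\sel\iota$.
\end{enumerate}

Suppose that the matrix holds in a team in which $z_0$ takes all values. Call a
value of $z_i$ an \emph{$i$-point} if it lies in $P_i$. We first show that every
$i$-point is the value of $z_i$ in a blank assignment. By (M1), there are
$b_1\in B_1\setminus(B_2\cup P_0)$ and $b_2\in B_2$. By (M3), all assignments
with $z_0=b_1$ are blank, and by $\iota$ they include all values of $z_1$ and of
$z_2$. Also by (M3), for some $\{j,k\}=\{1,2\}$ there are a $k$-point and a value
$f\notin P_j$ of $z_j$. By $\iota$, every $0$-point occurs together with $z_j=f$.
Such an assignment is blank by (M1) and (M2).

The $k$-point occurs together with $z_0=b_2$. So by (M4), some assignment
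satisfies $\varepsilon_{1,0}$.

Now let any assignment satisfy $\varepsilon_{i,p}$, with $(z_i,z_{i+1})=(a,b)$,
and let $\pi(i)=p$. Consider the subteam in (M5) for the parity of $\pi$. It
contains the blank assignments, and so it contains an assignment with
$(z_i,z_{i+1})=(a,b)$. This assignment is not blank. Hence it satisfies some
$\delta_\rho$, where $\rho$ has the parity of $\pi$. By (M2) we have $\rho(i)=p$,
and thus $\rho=\pi$.

It follows that some $\Delta_\pi$ is nonempty. It also follows that $\Delta_\pi$
and $\Delta_\rho$ have the same $i$th projection whenever $\pi$ and $\rho$ agree
at $i$ or at $i-1$. These two kinds of steps connect all six permutations. So the
$i$th projection is a nonempty set $G_i$ independent of $\pi$, and we have a
triangle system.

Conversely, let $\Lambda$ be a tiled plane or torus as in Lemma~\ref{triangles}.
Let $P_i=G_i$ and $B_i=G_i\cup\{f_i\}$ with new elements $f_0,f_1,f_2$. The
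domain is $A=B_0\cup B_1\cup B_2$, and $E_p=\{(a,a+e_p)\mid a\in\Lambda\}$. Let
$X$ be the team of all triples that satisfy (M1)--(M4). Then $\tri(\delta)$ holds.

Consider a pair in $B_i\times B_{i+1}$. If it belongs to some $E_p$, it extends
to a triangle of either parity. Otherwise it extends by $f_{i+2}$ to a blank
triple. For $z_0\in B_1$, every value of $z_1$ in $B_1$ and every value of $z_2$
in $B_2$ occurs in a blank triple. So both subteams in (M5) satisfy $\iota$, with
$z_0$ ranging over $B_0\cup B_1$. For $b\in B_2$, the team $X$ contains
$(b,f_1,f_2)$ and all $(b,a,a+e_0)$ with $a\in G_1$. So $X$ satisfies $\iota$ as
well. Finally, $(z_0,z_1)$ ranges over $A\times B_1$, so both prefixes can
produce $X$. By Lemma~\ref{triangles}, the first two classes are fully
undecidable.

For the third class, let $\forall u\exists w\forall x\,\psi$ be a first-order
sentence without equality. With a new symbol $P$, consider
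\[
\exists u\exists w\forall x\forall y\,\Big(\psi\wedge(P(u)\leftrightarrow\neg P(w))
\wedge\big((P(y)\vee x=u)\sel x\,\bot\,y\big)\Big).
\]
In a model of this sentence, both $P$ and its complement are nonempty. Let
$a\in A$ and $b\notin P$. The selected subteam has an assignment with $x=a$ and
one with $y=b$. So it has one with both values, and there $u=a$. Thus $u$ takes
all values, and the first-order sentence holds.

Conversely, let $\mA$ be a model of the first-order sentence, with a Skolem
function $g$ for $w$. Pull the relations back to $A\times\{0,1\}$, put
$P=A\times\{0\}$, and let $(u,w)$ range over all pairs $((a,j),(g(a),1-j))$. In
the selected subteam $(x,y)$ takes all values, so the displayed sentence holds.
Both directions preserve finiteness, and Lemma~\ref{simple} removes equality.\qed
\end{proof}

The first part of the next theorem uses Hannula's simulation of universal
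quantifiers \cite{hannula}. The second is a three-variable counterpart of the
undecidability of functional and inclusion dependencies \cite{mitchell,cv}.

\begin{theorem}\label{incund}
The classes $\exists\exists\forall[\ainc]$ and $\exists\forall\exists[\ainc]$ are
fully undecidable. So are $\exists\exists\exists[\adep,\ainc]$ and
$\forall\exists\exists[\adep,\ainc]$.
\end{theorem}
\begin{proof}
We have the equivalences
\[
\forall x\exists y\forall z\,\theta\equiv\exists x\exists y\forall z\,(z\subseteq x\wedge\theta),
\qquad
\forall x\forall y\exists z\,\theta\equiv\exists x\forall y\exists z\,(y\subseteq x\wedge\theta),
\]
since the inclusion atoms say that $x$ takes all values. The first claim now
follows from the first-order results and Lemma~\ref{simple}.

For the second claim, take a binary symbol $H$ and the matrix
\begin{align*}
&(H(x,y)\leftrightarrow\neg H(y,z))\ \wedge\ (y,z)\subseteq(x,y)\ \wedge\ \dep{x,z}\\
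&\wedge\ \big(H(x,y)\sel(\dep{x,y}\wedge y\subseteq x\wedge\mu_0(x,y))\big)\\
&\wedge\ \big(\neg H(x,y)\sel(\dep{x,y}\wedge y\subseteq x\wedge\mu_1(x,y))\big).
\end{align*}
Suppose that it holds in a nonempty team. The values of $(x,y)$ in the two
selected subteams form partial functions $h$ and $v$, each of which maps its
domain into itself. By the first two conjuncts, every triple has the form
$(a,h(a),vh(a))$ or $(a,v(a),hv(a))$. So all values of $h$ and $v$ lie in
$G=\mathrm{dom}(h)\cap\mathrm{dom}(v)$, which is therefore nonempty. By
$\dep{x,z}$ the maps commute on $G$, and Lemma~\ref{commute} applies.

Conversely, on a tiled plane or torus $\Lambda$, let $h(a)=a+e_0$ and
$v(a)=a+e_1$, let $H$ be the graph of $h$, and take all triples of the two forms.
This team satisfies the matrix, and both prefixes can produce it.\qed
\end{proof}

\section{The classification of prefix classes}

The remaining decidable classes are easier. The third item below is in the spirit
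of the guarded translation of local inclusion logic in \cite{gp}.

\begin{proposition}\label{easy}
The following classes have the finite model property and a decidable
satisfiability problem:
\textup{(1)} $\exists\forall^*[\adep,\aind,\ainc]$,
\textup{(2)} $\exists^*\forall[\aind]$, and
\textup{(3)} $\forall\exists^*[\ainc]$.
\end{proposition}
\begin{proof}
(1) A team produced by the prefix contains an assignment $s$ that gives all
variables the same value $a$. Restrict the model to $\{a\}$, and intersect the
subteam of each subformula with $\{s\}$. The three kinds of atoms hold in $\{s\}$
and in $\emptyset$. So a satisfiable sentence has a model with one element.

(2) Let $\exists\bar c\,\forall x\,\theta$ be true, where we may assume $\bar c$
to be nonempty. Fix a value $\bar a$ of $\bar c$ in the team, and let $B$ be the
set of its entries. Restrict the model to $B$, and all subteams to the
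assignments with $\bar c=\bar a$ and $x\in B$. In a team where only $x$ varies,
$\bar u\,\bot_{\bar w}\,\bar v$ can fail only if there are two assignments and
$x$ occurs in both $\bar u$ and $\bar v$ but not in $\bar w$. These two
assignments would violate the atom in the unrestricted subteam too. So there is a
model with at most $|\bar c|$ elements.

(3) Given $\forall x\exists\bar y\,\theta$, let $\bar v=x\bar y$. For each
occurrence $\eta$ of a subformula of $\theta$, take a relation symbol $T_\eta$
for its subteam. State that $\forall x(x=x\to\exists\bar y\,T_\theta(\bar v))$.
State also that $T_\eta=T_{\eta_1}=T_{\eta_2}$ for $\eta=\eta_1\wedge\eta_2$,
that $T_\eta=T_{\eta_1}\cup T_{\eta_2}$ for $\eta=\eta_1\vee\eta_2$, and that
$\forall\bar v(T_\eta(\bar v)\to\eta)$ for literals $\eta$. If $\eta$ is
$\bar u\subseteq\bar w$, take a new symbol $G_\eta$ and state that
\[
\forall\bar v\big(T_\eta(\bar v)\to\exists\bar v'(G_\eta(\bar v,\bar v')\wedge T_\eta(\bar v')\wedge\bar u=\bar w')\big).
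\]
The conjunction of these statements is satisfiable on the same domains as the
given sentence. It can be written in the guarded fragment with equality, which is
decidable and has the finite model property \cite{guards}.\qed
\end{proof}

We need two results of \cite{kkv}. First, a satisfiable
$\exists^k\forall^*[\adep]$-sentence has a model with at most $\max\{1,k\}$
elements. Second, satisfiability and finite satisfiability are decidable for
two-variable logic with any finite set of atoms definable in existential
second-order two-variable logic with counting. It is shown there that this covers
the two-variable instances of all four kinds of atoms. In particular, it covers
all prefixes of length at most two.

\begin{theorem}\label{main}
Let $\cA\subseteq\{\adep,\aind,\ainc,\aexc\}$, and let $\Pi$ be a set of
prefixes. The satisfiability problem and the finite satisfiability problem of
$\Pi[\cA]$, with or without equality, are each decidable if and only if $\Pi$ is
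contained in the union of the classes on the corresponding line of
Table~\ref{table}.
\end{theorem}
\begin{proof}
By Lemma~\ref{simple} we may ignore exclusion atoms, and regard dependence atoms
as available whenever independence atoms are. The case without atoms is
classical. The other classes in the table are decidable by
Theorems~\ref{satdec} and~\ref{findec}, Proposition~\ref{easy}, and the two
results just quoted.

For the converse, assume that $\cA$ contains $\adep$, $\aind$ or $\ainc$, that
the problem is decidable, and that $w\in\Pi$. By the first-order results and
Lemma~\ref{simple}, neither $\forall\exists\forall$ nor $\forall\forall\exists$
is a subword of $w$. So $w$ lies in $\exists^*\forall^*$ or in
$\exists^*\forall\exists^*$. Together with Theorem~\ref{depund}, this gives the
three lines for $\adep$.

If $\ainc\in\cA$, Theorem~\ref{incund} also excludes $\exists\exists\forall$ and
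$\exists\forall\exists$. Then all letters of $w$ after the first are equal, so
$w$ lies in $\exists\forall^*$ or $\forall\exists^*$.

If $\aind\in\cA$, Theorem~\ref{indund} also excludes $\forall\exists\exists$ and
$\exists\forall\exists$. So $w=\forall\exists$ or $w$ lies in
$\exists^*\forall^*$. In the latter case, $w$ lies in $\exists\forall^*$ or
$\exists^*\forall$, because $\exists\exists\forall\forall$ is excluded.

If $\cA$ contains $\ainc$ and one of $\adep$ and $\aind$, then by
Theorem~\ref{incund} the only possible subwords of length three are
$\forall\forall\forall$ and $\exists\forall\forall$. So $w$ has length at most
two or lies in $\exists\forall^*$.\qed
\end{proof}

\section{Conclusion}

We have determined the decidable prefix classes of all logics obtained from
dependence, independence, inclusion and exclusion atoms. For dependence logic,
the classification yields three new decidability results for classes without the
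finite model property, and it separates satisfiability from finite
satisfiability. It also shows that dependence, exclusion and independence logic
have three different classifications, although their sentences have the same
expressive power \cite{vaananen,galliani,gv}.

The algorithms of Theorems~\ref{satdec} and~\ref{findec} run two searches in
parallel, and we have derived no bound on their running times. The complexity of
these problems is left open, as is the corresponding classification for validity.

\end{document}
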